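\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\LE}{\mathsf{LE}}
\newcommand{\sP}{\#\mathsf{P}}
\newcommand{\bydef}{\equiv}
\newcommand{\fall}[2]{{#1}^{\underline{#2}}}
\newcommand{\rise}[2]{{#1}^{\overline{#2}}}

\title[Counting spanning unicycles]{Counting spanning unicycles is \#P-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The spanning trees of a graph are counted by a determinant. Connected
  spanning subgraphs with one more edge, called spanning unicycles, can
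  be counted efficiently in planar graphs, but the complexity of
  counting them in general graphs has been open. We prove that this
  problem is $\sP$-complete, even for induced subgraphs of $\Z^3$. The
  proof uses the loop model that represents loop-erased random walk as
  a spin system observable. We also prove that the density of the
  abelian sandpile and the one-point function of loop-erased random walk
  are $\sP$-hard to compute, and we determine the complexity of every
  partial derivative of the Tutte polynomial at every algebraic point.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A \emph{spanning unicycle} of a graph is a connected spanning subgraph
with exactly one cycle, i.e., a spanning tree with one edge added.
Spanning trees are counted by Kirchhoff's determinant, and unicycles give
the next term in several expansions that begin with this determinant.
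Their number is the derivative $\partial_yT(1,1)$ of the Tutte
polynomial, and it is the coefficient that follows the number of trees in
the all-terminal reliability polynomial~\cite{Colbourn}. The ratio of
unicycles to trees determines the stationary density of the abelian
sandpile and the rate at which loop-erased random walk erases
loops~\cite{Merino,LevinePeres,KasselWilson}.

Liu and Chow showed in the early 1980s that spanning forests with a fixed
number of trees can be counted with determinants~\cite{LiuChow81}; see
also~\cite{Myrvold}. By duality this gives a polynomial-time algorithm
for the unicycles of a planar graph~\cite{LiuChow83}. Kassel and
Wilson~\cite{KasselWilson} used this approach to compute the sandpile
densities of many planar lattices. The density of $\Z^2$ had been
obtained earlier from the one-point function of loop-erased random
walk~\cite{PPR,KenyonWilson15}, again by planar methods.

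Much less is known without planarity. Counting all connected spanning
subgraphs is $\sP$-complete~\cite{ProvanBall}, as is counting spanning
subgraphs whose components are all unicyclic~\cite{GimenezNoy}. In both
problems the number of cycles is unbounded. For a single cycle, Kassel
and Wilson~\cite{KasselWilson} point out that neither a good formula nor
an efficient algorithm is known. To our knowledge no hardness result was
known for any fixed number of cycles.

In this note we settle this problem. Our starting point is the work of
Helmuth and Shapira~\cite{HelmuthShapira}, itself inspired by Wiese and
Fedorenko~\cite{WieseFedorenko}, which represents loop-erased random walk
by a spin system with one bosonic and two fermionic colours. Two of the
colours cancel in the partition function. What is left is a determinant,
in which each directed loop has weight $\lambda=1-2=-1$. An observable
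that distinguishes the colours escapes this cancellation, and so records
information that the determinant does not.

We show that this information includes the number of perfect matchings of
an arbitrary graph. We arrange for $p$ disjoint paths to be joined into
loops in all possible ways, which produces the factor
$\lambda(\lambda+1)\cdots(\lambda+p-1)$. At $\lambda=-1$ this removes all
terms with $p\geq2$ from the partition function. Marking a loop, or
inserting a two-coloured path, brings these terms back, and an
alternating sum of them counts perfect matchings. The following statement
is representative of what we obtain.

\begin{theorem}
  \label{thm:informal}
  Fix $j\geq 1$. Given a simple graph with $n$ vertices, it is
  $\sP$-complete to count its connected spanning subgraphs with $n-1+j$
  edges. Moreover, it is $\sP$-hard to compute the mean number of grains
  in the stationary abelian sandpile on a connected simple graph with a
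  given sink.
\end{theorem}

The case $j=1$ concerns unicycles. It is also the main step in extending
the dichotomy of Jaeger, Vertigan and Welsh~\cite{JVW} from values of the
Tutte polynomial to its partial derivatives. This extension, and our
results on loop-erased random walk, are stated in
Section~\ref{sec:main-results}.

\section{Precise formulation of the results}
\label{sec:precise}

Unless stated otherwise, graphs are finite, simple and undirected.
Hardness always refers to polynomial-time Turing reductions. A
\emph{lattice graph} is a finite connected induced subgraph of $\Z^3$
with maximum degree at most three, given by a list of its vertices.

\subsection{The loop model}
\label{sec:loop-model}

Let $\cc G=(\cc V,\cc E)$ be a graph with positive edge weights
$\beta_{xy}=\beta_{yx}$. For $\kappa\geq0$ set
$r_x\bydef\kappa+\sum_y\beta_{xy}$. The weight $\beta(A)$ of a subgraph
$A$ is the product of the weights of its edges.

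A \emph{directed cycle} is a cyclically ordered sequence of at least two
distinct vertices, each adjacent to the next. Its weight is the product
of $\beta$ over its steps. Thus an edge $e$ gives one directed cycle, of
weight $\beta_e^2$, and an ordinary cycle gives two. For $W\subset\cc V$
let $\cc L_W$ be the collection of sets of pairwise vertex-disjoint
directed cycles that avoid $W$. Define the polynomials
\begin{equation}
  \label{eq:Z}
  Z_W(\lambda)\bydef\sum_{L\in\cc L_W}\lambda^{|L|}
  \prod_{C\in L}\beta(C)\prod_{x\notin W\cup V(L)}r_x,
  \qquad Z\bydef Z_{\emptyset}.
\end{equation}
For distinct vertices $a,b,c$ we will also use the observable
\begin{equation}
  \label{eq:Y}
  Y_{abc}(\lambda)\bydef\sum_{\gamma}\beta(\gamma)Z_{V(\gamma)}(\lambda),
\end{equation}
where $\gamma$ ranges over the self-avoiding paths from $a$ to $c$ that
visit $b$.

\begin{remark}
  Up to factors of $r_x$, the quantities $Z(-1)$ and $Y_{abc}(-1)$ are
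  the partition function and the unnormalized three-point function of the
  chiral spin system of~\cite{HelmuthShapira}. There $\gamma$ has one
  colour before $b$ and another after $b$. The parameter $\lambda$ is the
  number of bosonic colours minus the number of fermionic colours. We
  work directly with the expansions~\eqref{eq:Z} and~\eqref{eq:Y}, so no
  Grassmann integration is needed.
\end{remark}

\subsection{Trees, unicycles and groves}
\label{sec:objects}

Let $\cc G$ be connected. We write $\tau$ for the total weight of its
spanning trees and $U$ for the total weight of its spanning unicycles.
For distinct $a,b,c$, let $\tau(a,b,c)$ be the total weight of the
spanning trees in which the path from $a$ to $c$ visits $b$. When no
weights are specified, they all equal one.

Let $X$ be the random walk with conductances $\beta$, started at $a$ and
stopped at $c$, and let $\LE(X)$ be its chronological loop-erasure. By a
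theorem of Pemantle~\cite{Pemantle}, $\LE(X)$ has the law of the path
from $a$ to $c$ in the random spanning tree. The one-point function is
therefore
\begin{equation}
  \label{eq:one-point}
  \P[b\in\LE(X)]=\tau(a,b,c)/\tau.
\end{equation}

Let $\pi$ be a partition of $\{1,\dots,k\}$, and mark distinct vertices
$x_1,\dots,x_k$. A \emph{grove of type $\pi$} is a spanning forest in
which every tree contains a marked vertex, and in which $x_i$ and $x_j$
lie in the same tree exactly when $i$ and $j$ lie in the same block of
$\pi$. We write $F_\pi(x_1,\dots,x_k)$ for the number of such groves.

The Tutte polynomial of a multigraph $G=(V,E)$, with loops allowed, is
\begin{equation*}
  T(G;x,y)\bydef\sum_{A\subset E}(x-1)^{k(A)-k(E)}(y-1)^{|A|-|V|+k(A)},
\end{equation*}
where $k(A)$ is the number of components of $(V,A)$. Call a point
$(x_0,y_0)$ \emph{special} if $(x_0-1)(y_0-1)=1$ or if it is one of
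\begin{equation*}
  (1,1),\ (-1,-1),\ (0,-1),\ (-1,0),\ (\mathrm i,-\mathrm i),\
  (-\mathrm i,\mathrm i),\ (\omega,\omega^2),\ (\omega^2,\omega),
\end{equation*}
where $\omega=e^{2\pi\mathrm i/3}$. The theorem of Jaeger, Vertigan and
Welsh~\cite{JVW} states that, for fixed algebraic numbers $x_0$ and
$y_0$, computing $T(G;x_0,y_0)$ takes polynomial time if $(x_0,y_0)$ is
special and is $\sP$-hard otherwise.

\subsection{Main results}
\label{sec:main-results}

We begin with unicycles and loop-erased random walk.

\begin{theorem}
  \label{thm:unicycles}
  Counting the spanning unicycles of a lattice graph is $\sP$-complete.
\end{theorem}

\begin{theorem}
  \label{thm:lerw}
  Given a lattice graph and distinct vertices $a,b,c$, computing
  $\P[b\in\LE(X)]$ is $\sP$-hard. Computing the expected length of
  $\LE(X)$ on a connected graph is also $\sP$-hard.
\end{theorem}

These theorems lead to two classifications. For planar graphs with the
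marked vertices on one face, Kenyon and Wilson~\cite{KenyonWilson11}
expressed every grove count in terms of determinants. On general graphs
very few types are tractable.

\begin{theorem}
  \label{thm:groves}
  Fix a partition $\pi$ of $\{1,\dots,k\}$. If $\pi$ has one block or at
  least $k-1$ blocks, then $F_\pi$ can be computed in polynomial time.
  Otherwise computing $F_\pi$ is $\sP$-complete.
\end{theorem}

\begin{theorem}
  \label{thm:tutte}
  Fix algebraic numbers $x_0,y_0$ and integers $i,j\geq0$. The derivative
  $\partial_x^i\partial_y^jT(G;x_0,y_0)$ of a multigraph $G$ can be
  computed in polynomial time if
  \begin{enumerate}
  \item $i=j=0$ and $(x_0,y_0)$ is special, or
  \item $j=0$ and $(x_0,y_0)=(1,1)$.
  \end{enumerate}
  In every other case computing it is $\sP$-hard.
\end{theorem}

The polynomial-time cases of Theorems~\ref{thm:groves}
and~\ref{thm:tutte} are classical. Hardness in Theorem~\ref{thm:tutte}
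follows quickly from~\cite{JVW} at non-special points, and at the origin
it is due to Annan~\cite{Annan}. Our contribution concerns the other
special points.

Several ingredients of our proofs have appeared in other settings.
Reduction by interpolation goes back to Valiant~\cite{Valiant2}, and we
subdivide edges as in~\cite{JVW}. The polynomial $Z$ is a close relative
of the fermionant, whose hardness away from the determinantal point was
studied by Mertens and Moore~\cite{MertensMoore}. Panzer and
Yeats~\cite{PanzerYeats} define their Martin invariant by differentiating
a loop polynomial at a zero similar to ours.

All of our results concern exact computation in the worst case. They do
not preclude approximation, nor an exact formula for a particular graph
such as $\Z^3$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:informal}]
  Let $U_j$ be the number in question, so that $U_1=U$. It is clearly in
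  $\sP$. Attaching a triangle to a graph at a single vertex replaces
  $U_j$ by $3U_j+U_{j-1}$. Hence $U_{j-1}$ reduces to $U_j$, and the
  first claim follows from Theorem~\ref{thm:unicycles} by induction.

  The stationary sandpile with sink $s$ is uniform on the recurrent
  configurations $\eta$, where $0\leq\eta(x)<\deg(x)$ for $x\neq s$.
  Write $|\eta|$ for the number of grains. Merino~\cite{Merino} proved
  that
  \begin{equation*}
    \sum_{\eta\text{ recurrent}}y^{|\eta|-|\cc E|+\deg(s)}=T(\cc G;1,y).
  \end{equation*}
  Differentiating at $y=1$ shows that the mean of $|\eta|$ is
  $|\cc E|-\deg(s)+U/\tau$. Since $\tau$ is a determinant, the second
  claim also follows from Theorem~\ref{thm:unicycles}.
\end{proof}

Section~\ref{sec:proof-unicycles} contains the proof of
Theorem~\ref{thm:unicycles}. The same construction gives
Theorems~\ref{thm:lerw} and~\ref{thm:groves} in
Section~\ref{sec:proof-lerw}, and Theorem~\ref{thm:tutte} is proved in
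Section~\ref{sec:proof-tutte}.

\section{Proof of Theorem~\ref{thm:unicycles}}
\label{sec:proof-unicycles}

We reduce from counting the perfect matchings of a graph $H$, which is
$\sP$-complete by Valiant's theorem~\cite{Valiant}. From now on $n$ is
the number of vertices of $H$. In this section and the next, $n\geq2$ is
even. We use the notation
\begin{equation*}
  \fall{z}{p}\bydef z(z-1)\cdots(z-p+1),\qquad
  \rise{z}{p}\bydef z(z+1)\cdots(z+p-1),
\end{equation*}
with empty products equal to one.

\subsection{Graphical representation of the observables}
\label{sec:graphical}

Let $\Delta$ be the weighted Laplacian of $\cc G$, so that
$\kappa I+\Delta$ has diagonal entries $r_x$ and off-diagonal entries
$-\beta_{xy}$.

\begin{lemma}
  \label{lem:forest}
  For $W\subset\cc V$,
  \begin{equation}
    \label{eq:forest}
    Z_W(-1)=\det(\kappa I+\Delta)_{\cc V\setminus W}
    =\sum_F\beta(F)\prod_{S\colon S\cap W=\emptyset}\kappa|S|.
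  \end{equation}
  Here $F$ ranges over the spanning forests with at most one vertex of
  $W$ in each tree, and $S$ ranges over the vertex sets of the trees of
  $F$.
\end{lemma}
\begin{proof}
  Expand the determinant over permutations. A fixed point $x$ contributes
  $r_x$, and a cycle $C$ of length $l\geq2$ contributes
  $(-1)^{l-1}(-1)^l\beta(C)=-\beta(C)$. This gives the first equality.
  The second is the matrix-tree theorem~\cite{Chaiken} for the graph with
  an extra vertex, joined to every vertex by an edge of weight $\kappa$
  and then identified with $W$.
\end{proof}

\begin{prop}
  \label{prop:observables}
  If $\cc G$ is connected and $\kappa=0$, then
  \begin{equation}
    \label{eq:observables}
    Z'(-1)=2U+\sum_{xy\in\cc E}\beta_{xy}^2
    \det\Delta_{\cc V\setminus\{x,y\}},
    \qquad Y_{abc}(-1)=\tau(a,b,c).
  \end{equation}
\end{prop}
\begin{proof}
  When $\kappa=0$, the sum in~\eqref{eq:forest} is over the forests with
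  exactly one vertex of $W$ in each tree. If $W$ is the vertex set of a
  path $\gamma$, adding the edges of $\gamma$ is a bijection from these
  forests to the spanning trees containing $\gamma$. This proves the
  second identity. In the same way, for an ordinary cycle $C$, the
  product $\beta(C)Z_{V(C)}(-1)$ is the weight of the spanning unicycles
  whose cycle is $C$.

  Differentiating~\eqref{eq:Z} marks one cycle, so
  $Z'(\lambda)=\sum_C\beta(C)Z_{V(C)}(\lambda)$, the sum being over all
  directed cycles. At $\lambda=-1$ the cycles of length at least three
  contribute $2U$, and those of length two contribute the sum over edges.
\end{proof}

In particular, $Z'(-1)$ can be computed from $U$ in polynomial time.

\subsection{Computing $Z'(-1)$}
\label{sec:hubs}

For $t>0$ and an integer $N\geq1$, define a connected weighted graph
$\cc G_{t,N}$ as follows. Give every edge of $H$ the weight $t$. Add $N$
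pairwise non-adjacent vertices, called \emph{hubs}, and join each hub to
each vertex of $H$ by an edge of weight $1/N$. We take $\kappa=0$ on
$\cc G_{t,N}$, so that
\begin{equation*}
  r_x=1+t\deg_H(x)\quad\text{for }x\in V(H),\qquad
  r_x=n/N\quad\text{for a hub }x.
\end{equation*}
The values on $V(H)$ do not depend on $N$. They agree with the vertex
weights of the loop model on $H$ with $\beta=t$ and $\kappa=1$, whose
polynomials~\eqref{eq:Z} we denote by $Z^H_W$.

A \emph{$p$-path system} $\cc P$ is an unordered set of $p$ pairwise
vertex-disjoint directed self-avoiding paths in $H$. A path may consist
of a single vertex, in which case it has only one direction. Define
\begin{equation}
  \label{eq:Q}
  Q_p(t,\lambda)\bydef\sum_{\cc P}t^{|E(\cc P)|}Z^H_{V(\cc P)}(\lambda),
  \qquad Q_p(t)\bydef Q_p(t,-1),
\end{equation}
where the sum is over all $p$-path systems.

\begin{prop}
  \label{prop:hubs}
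  The partition function of $\cc G_{t,N}$ is
  \begin{equation}
    \label{eq:hubs}
    Z(\lambda)=\Big(\frac nN\Big)^{N}\sum_{p=0}^n
    \frac{\fall Np}{(nN)^p}\,\rise\lambda p\,Q_p(t,\lambda).
  \end{equation}
\end{prop}
\begin{proof}
  Let $L$ be a set of disjoint directed cycles that visits exactly $p$
  hubs, and delete these hubs. Since no two hubs are adjacent, what
  remains is a $p$-path system $\cc P$ together with a set of disjoint
  directed cycles of $H$ that avoid $\cc P$.

  Two further pieces of data determine $L$. One is the permutation
  $\sigma$ of $\cc P$ that sends each path to the next path along its
  cycle. The other is the injection that sends each path to the hub
  visited just after it. Every permutation and each of the $\fall Np$
  injections arises exactly once. In particular, a one-vertex path fixed
  by $\sigma$ gives a directed cycle of length two.

  The $2p$ steps to and from hubs and the $N-p$ unvisited hubs contribute
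  \begin{equation*}
    N^{-2p}(n/N)^{N-p}=(n/N)^N(nN)^{-p}.
  \end{equation*}
  The cycles of $L$ that visit hubs correspond to the cycles of $\sigma$,
  and $\sum_\sigma\lambda^{\mathrm{cyc}(\sigma)}=\rise\lambda p$. The
  remaining factors sum to $Q_p(t,\lambda)$.
\end{proof}

For $p\geq2$ the factor $\rise\lambda p$ vanishes at $\lambda=-1$, so
$Z(-1)$ involves only $Q_0$ and $Q_1$. The zero is simple, however, and
so the derivative involves every $Q_p$.

\begin{corollary}
  \label{cor:derivative}
  There is a number $R(t)$, independent of $N$, such that on
  $\cc G_{t,N}$
  \begin{equation}
    \label{eq:derivative}
    \Big(\frac Nn\Big)^NZ'(-1)=R(t)-\sum_{p=2}^n
    \frac{(p-2)!\,\fall Np}{(nN)^p}\,Q_p(t).
  \end{equation}
  Consequently, for rational $t$, the numbers $Q_2(t),\dots,Q_n(t)$ can
  be computed in polynomial time from the values of $U$ on
  $\cc G_{t,1},\dots,\cc G_{t,n}$.
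\end{corollary}
\begin{proof}
  The terms $p=0,1$ of the sum in~\eqref{eq:hubs} add up to
  $Q_0(t,\lambda)+\lambda Q_1(t,\lambda)/n$, which does not depend on
  $N$. Let $R(t)$ be its derivative at $\lambda=-1$. For $p\geq2$ the
  polynomial $\rise\lambda p$ has value $0$ and derivative $-(p-2)!$ at
  $\lambda=-1$. This proves~\eqref{eq:derivative}.

  By Proposition~\ref{prop:observables} the left-hand side can be
  computed from $U$. The coefficient of $Q_p(t)$ is non-zero exactly when
  $p\leq N$. The equations for $N=1,\dots,n$ therefore form a
  non-singular triangular system for $R(t),Q_2(t),\dots,Q_n(t)$.
\end{proof}

\subsection{Path systems and perfect matchings}
\label{sec:matchings}

The generating function of the numbers $Q_p(t)$ is a sum over forests.

\begin{prop}
  \label{prop:generating}
  With $F$ ranging over the spanning forests of $H$, and $S$ over the
  vertex sets of the trees of $F$,
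  \begin{equation}
    \label{eq:generating}
    \sum_{p=0}^nQ_p(t)z^p=\sum_Ft^{|E(F)|}\prod_S\big(|S|+z|S|^2\big).
  \end{equation}
\end{prop}
\begin{proof}
  Insert~\eqref{eq:forest}, with $\kappa=1$, into~\eqref{eq:Q}. The union
  of $\cc P$ and a forest in~\eqref{eq:forest} is a spanning forest $F$
  in which the paths of $\cc P$ lie in distinct trees. Conversely, given
  $F$ and directed paths in $p$ distinct trees of $F$, deleting the edges
  of these paths leaves a forest with at most one vertex of $\cc P$ in
  each tree.

  A tree that contains none of the paths has the factor $|S|$. A directed
  path in a tree is specified by an ordered pair of possibly equal
  vertices, so it can be chosen in $|S|^2$ ways.
\end{proof}

\begin{corollary}
  \label{cor:matchings}
  The number of perfect matchings of $H$ can be computed in polynomial
  time from the numbers $Q_p(1/\ell)$ with $2\leq p\leq n$ and
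  $1\leq\ell\leq n$.
\end{corollary}
\begin{proof}
  The number $Q_0(t)$ is a determinant by Lemma~\ref{lem:forest}. Since
  $\sum_S|S|=n$, the linear term of~\eqref{eq:generating} gives
  $Q_1(t)=nQ_0(t)$. We can therefore evaluate
  \begin{equation*}
    M(t)\bydef\sum_{p=0}^n(-1)^pQ_p(t)
    =\sum_Ft^{|E(F)|}\prod_S|S|\,(1-|S|)
  \end{equation*}
  at $n$ distinct points. The polynomial $M$ has degree at most $n-1$, so
  interpolation gives its coefficients.

  A forest with an isolated vertex contributes zero to $M$. A spanning
  forest with $n/2$ edges and no isolated vertex is a perfect matching.
  Thus the coefficient of $t^{n/2}$ is $(-2)^{n/2}$ times the number of
  perfect matchings.
\end{proof}

\subsection{Reduction to lattice graphs}
\label{sec:lattice}

It remains to remove the weights and to place the graph in $\Z^3$. We
treat $\tau(a,b,c)$ at the same time, for use in
Section~\ref{sec:proof-lerw}.

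\begin{lemma}
  \label{lem:embedding}
  Consider a connected graph with $\nu$ vertices, $\mu$ edges and maximum
  degree at most three, and let $K\bydef8\nu+4\mu+4$. Replace each edge
  by a path whose length is a multiple of four and is at least $K$. The
  resulting graph is isomorphic to a lattice graph, which can be
  constructed in time polynomial in its size.
\end{lemma}
\begin{proof}
  Number the vertices and the edges starting from one. Place vertex $i$
  at $(4i,0,0)$, and assign distinct elements of $\{4i-1,4i,4i+1\}$ to
  the edges incident to $i$. Suppose edge $j$ joins $i$ to $i'$ and has
  been assigned $s$ at $i$ and $s'$ at $i'$. For an integer $h_j\geq1$,
  draw this edge by straight segments through the points
  \begin{equation*}
    (4i,0,0),\ (s,0,0),\ (s,0,j),\ (s,h_j,j),\ (s',h_j,j),\ (s',0,j),\
    (s',0,0),\ (4i',0,0).
  \end{equation*}
  These paths meet only at common endpoints. Indeed, the segments in the
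  third coordinate direction lie on distinct lines, and the points with
  positive second coordinate lie at distinct heights $j$.

  Each path has even length. The length is at most $K/2$ when $h_j=1$,
  and it increases by two with $h_j$. We can therefore give each path
  half of its required length. Now dilate the drawing by a factor of two.
  Each of its lattice points either has three even coordinates or is the
  midpoint of a dilated unit segment. Two points of the same kind are not
  adjacent in $\Z^3$, and the only neighbours of a midpoint with three
  even coordinates are the ends of its segment. Hence the dilated drawing
  is an induced subgraph.
\end{proof}

\begin{prop}
  \label{prop:lattice}
  Let $\cc G$ be a connected graph with at least two vertices and with
  weights $\beta_e=1/\ell_e$, where the $\ell_e$ are positive integers.
  Given an oracle for $U$ on unweighted lattice graphs, $U$ can be
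  computed on $\cc G$ in time polynomial in $|\cc V|$ and
  $\max_e\ell_e$. The same holds for $\tau(a,b,c)$, using only queries in
  which the middle vertex is adjacent to neither of the other two.
\end{prop}
\begin{proof}
  For an edge $e$, let $\tau(a,e,c)$ be the weight of the spanning trees
  in which the path from $a$ to $c$ uses $e$. Since
  $\tau(a,b,c)=\frac12\sum_{e\ni b}\tau(a,e,c)$, it suffices to compute
  $U$ and $\tau(a,e,c)$. Let $\Phi$ denote either of these.

  Form a graph $\cc G^*$ by replacing each vertex $x$ by a path with
  $\deg(x)$ vertices, and attaching each edge at $x$ to its own vertex of
  this path. Represent $a$ and $c$ by arbitrary vertices of their paths.
  The graph $\cc G^*$ has maximum degree at most three. Give its
  $D=2|\cc E|-|\cc V|$ new edges the weight $w$. Then $\Phi(\cc G^*)$ is
  a polynomial in $w$ of degree at most $D$. Its coefficient of $w^D$
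  comes from the subgraphs that contain all the new edges, and
  contracting these edges shows that it equals $\Phi(\cc G)$. It is thus
  enough to compute $\Phi(\cc G^*)$ for $w=1,\dots,D+1$.

  Let $K$ be the constant of Lemma~\ref{lem:embedding} for $\cc G^*$.
  Since $\Phi$ is homogeneous in the weights, we may divide all weights
  by $Kw$. Each edge $f$ then has weight $1/L_f$, where $L_f=K$ for a new
  edge and $L_f=Kw\ell_f$ for an original edge. Replace each $f$ by an
  unweighted path of length $L_f$. By Lemma~\ref{lem:embedding} this
  gives a lattice graph $\Lambda$.

  A connected spanning subgraph of $\Lambda$ omits at most one edge of
  each path. The complete paths form a connected spanning subgraph $A$ of
  $\cc G^*$ with the same number of cycles, and each $A$ arises in
  \begin{equation*}
    \prod_{f\notin A}L_f=\Big(\prod_fL_f\Big)\prod_{f\in A}\frac1{L_f}
  \end{equation*}
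  ways. Hence $U(\Lambda)=U(\cc G^*)\prod_fL_f$. Likewise, if $b_e$ is
  the midpoint of the path replacing $e$, then $\tau(a,b_e,c)$ on
  $\Lambda$ is $\prod_fL_f$ times $\tau(a,e,c)$ on $\cc G^*$. The vertex
  $b_e$ is adjacent to neither $a$ nor $c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unicycles}}

\begin{proof}[Proof of Theorem~\ref{thm:unicycles}]
  Membership in $\sP$ is clear. Suppose we have an oracle for $U$ on
  lattice graphs. By Proposition~\ref{prop:lattice} we can compute $U$ on
  the graphs $\cc G_{1/\ell,N}$ with $1\leq\ell,N\leq n$.
  Corollary~\ref{cor:derivative} then gives the numbers $Q_p(1/\ell)$ for
  $p\geq2$, and Corollary~\ref{cor:matchings} gives the number of perfect
  matchings of $H$. All the linear algebra is over $\Q$, with polynomial
  dimensions and entries of polynomial bit length.
\end{proof}

\begin{remark}
  The weighted graphs in this reduction have at most $2n$ vertices. Under
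  the counting exponential time hypothesis, perfect matchings cannot be
  counted in time $2^{o(n)}$~\cite{Curticapean}. Under the same
  hypothesis, therefore, $U$ cannot be computed in time $2^{o(|\cc V|)}$
  for weights in $\{1,\frac12,\dots,\frac1{|\cc V|}\}$.
\end{remark}

\section{Proofs of Theorems~\ref{thm:lerw} and~\ref{thm:groves}}
\label{sec:proof-lerw}

We use the graphs $\cc G_{t,N}$ again, with the two-coloured path
of~\cite{HelmuthShapira} in place of the marked cycle.

\begin{prop}
  \label{prop:three-point}
  Let $N\geq3$, and let $a,b,c$ be distinct hubs of $\cc G_{t,N}$. Then
  \begin{equation}
    \label{eq:three-point}
    \tau(a,b,c)=\Big(\frac nN\Big)^{N-1}\sum_{p=2}^n
    \frac{p!\,\fall{(N-3)}{p-2}}{(nN)^p}\,Q_p(t).
  \end{equation}
\end{prop}
\begin{proof}
  By Proposition~\ref{prop:observables} we must compute $Y_{abc}(-1)$. A
  term of $Y_{abc}(\lambda)$ consists of a path $\gamma$ and a set of
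  directed cycles. Deleting the hubs leaves a $p$-path system $\cc P$ and
  some cycles of $H$. The paths of $\cc P$ are arranged into a non-empty
  list leading from $a$ to $b$, a non-empty list leading from $b$ to $c$,
  and a permutation $\sigma$ of the remaining paths.

  The exponential generating function of such arrangements, weighted by
  $\lambda^{\mathrm{cyc}(\sigma)}$, is
  \begin{equation*}
    \Big(\frac z{1-z}\Big)^2\sum_{m\geq0}\rise\lambda m\,\frac{z^m}{m!}
    =\frac{z^2}{(1-z)^{\lambda+2}}.
  \end{equation*}
  At $\lambda=-1$ their total weight is therefore $p!$ if $p\geq2$, and
  zero otherwise.

  The last paths of the two lists are followed by $b$ and $c$. The other
  $p-2$ paths are followed by distinct hubs outside $\{a,b,c\}$, which
  can be chosen in $\fall{(N-3)}{p-2}$ ways. There are $2p$ steps to and
  from hubs and $N-p-1$ unvisited hubs, and together they contribute
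  $(n/N)^{N-1}(nN)^{-p}$. The remaining factors sum to $Q_p(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lerw}]
  By~\eqref{eq:one-point}, an oracle for the one-point function on
  lattice graphs gives one for $\tau(a,b,c)$. By
  Proposition~\ref{prop:lattice} we can then
  evaluate~\eqref{eq:three-point} for $t=1/\ell$ with $1\leq\ell\leq n$,
  and for $3\leq N\leq n+1$. The coefficient of $Q_p(t)$ is non-zero
  exactly when $p\leq N-1$, so for each $t$ we obtain a non-singular
  triangular system for $Q_2(t),\dots,Q_n(t)$. The first claim follows
  from Corollary~\ref{cor:matchings}.

  For the second claim, let $e$ be an edge of an unweighted connected
  graph, and replace $e$ by two internally disjoint paths of length two.
  A spanning tree of the new graph contains either three of the four new
  edges or one edge from each path. Each alternative occurs in four ways,
  and they correspond to the presence and the absence of $e$,
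  respectively. This defines a four-to-one map onto the spanning trees of
  the original graph.

  The path from $a$ to $c$ in a new tree is one step longer than the path
  in its image if the latter uses $e$. Otherwise the two lengths are
  equal. Hence the expected lengths on the two graphs differ by
  $\P[e\in\LE(X)]$. Half the sum of these differences over the edges at
  $b$ is $\P[b\in\LE(X)]$, which is $\sP$-hard by the first claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groves}]
  If $\pi$ has one block, then $F_\pi=\tau$. If it has $k$ blocks, then
  $F_\pi$ is a principal minor of $\Delta$ by Lemma~\ref{lem:forest}. If
  it has $k-1$ blocks, say $\pi=12|3|\cdots|k$, we use the all-minors
  matrix-tree theorem~\cite{Chaiken}. It shows that $F_\pi$ is, up to
  sign, the minor of $\Delta$ obtained by deleting the rows
  $x_2,x_3,\dots,x_k$ and the columns $x_1,x_3,\dots,x_k$.

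  Membership in $\sP$ is clear for every $\pi$. The proof of
  Theorem~\ref{thm:lerw} shows that $\tau(a,b,c)$ is $\sP$-hard even when
  $b$ is adjacent to neither $a$ nor $c$. Removing the edge by which the
  path from $a$ enters $b$ gives
  \begin{equation*}
    \tau(a,b,c)=\sum_{x\sim b}F_{12|34}(a,x,b,c),
  \end{equation*}
  so $F_{12|34}$ is $\sP$-hard. So is $F_{123|4}$, because
  \begin{equation*}
    F_{123|4}(x_1,x_2,x_3,x_4)+F_{12|34}(x_1,x_2,x_3,x_4)
    =F_{12|3}(x_1,x_2,x_4),
  \end{equation*}
  and the right-hand side is computable in polynomial time.

  Now let $\pi$ have at least two and at most $k-2$ blocks. Either two of
  its blocks have size at least two, or one has size at least three.
  After relabelling, $\pi$ therefore restricts to $12|34$ or $123|4$ on
  $\{1,2,3,4\}$. Add the other elements one at a time, representing each
  by a new marked leaf. If the block of the new element already has a
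  marked vertex, attach the leaf to that vertex. The new edge then lies
  in every grove. Otherwise attach the leaf to any marked vertex, and the
  new edge lies in no grove. In both cases the number of groves is
  unchanged, so $F_\pi$ is $\sP$-hard.
\end{proof}

\section{Proof of Theorem~\ref{thm:tutte}}
\label{sec:proof-tutte}

Theorem~\ref{thm:unicycles} deals with the point $(1,1)$. At every other
special point, $q_0\bydef(x_0-1)(y_0-1)$ belongs to $\{1,2,3,4\}$, and
the Tutte polynomial describes a Potts model with $q_0$ colours. We again
introduce colours that cancel, now by writing $q_0=m+(q_0-m)$ with
$m>q_0$. The use of extra vertices to shift the number of colours follows
Linial~\cite{Linial}.

For a multigraph $G=(V,E)$ let
$P(G;q,y)\bydef\sum_{A\subset E}q^{k(A)}(y-1)^{|A|}$. Then
\begin{equation}
  \label{eq:potts}
  P\big(G;(x-1)(y-1),y\big)=(x-1)^{k(E)}(y-1)^{|V|}\,T(G;x,y).
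\end{equation}
When $q$ is a positive integer, $P(G;q,y)$ is the sum over all
$q$-colourings of $V$ of $y$ raised to the number of monochromatic edges.

\begin{prop}
  \label{prop:special}
  Let $(x_0,y_0)\neq(1,1)$ be a special point with algebraic coordinates,
  and let $\partial$ be either $\partial_x$ or $\partial_y$. Then
  computing $\partial T(G;x_0,y_0)$ is $\sP$-hard.
\end{prop}
\begin{proof}
  Since $T(G;x_0,y_0)$ can be computed in polynomial time, an oracle for
  $\partial T$ lets us apply $\partial$ to the left-hand side
  of~\eqref{eq:potts} at $(x_0,y_0)$. For an integer $m>q_0$ define
  \begin{equation*}
    g(q,y)\bydef q+(m+1)(y-1),\qquad f(q,y)\bydef g(q,y)+(y-1)^2,
  \end{equation*}
  and let $f_0$ and $g_0$ be their values at $(q_0,y_0)$. Because
  $y_0\neq1$, both are non-zero for large $m$, and distinct values of $m$
  give distinct ratios $f_0/g_0$. These ratios lie in the number field
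  $\Q(y_0)$, which has only finitely many roots of unity. Fix $m>q_0$
  such that $f_0g_0\neq0$ and $f_0/g_0$ is not a root of unity.

  Let $H$ be a multigraph with $n$ vertices, and let $s\geq0$ be an
  integer. Form $G_s$ from $H$ by adding $m$ hubs and, for each vertex
  $v$ of $H$, adding $s$ vertices adjacent to $v$ and to every hub. Set
  \begin{equation*}
    P_s(q,y)\bydef\sum_{J}(-1)^{|J|}P(G_s/J;q,y),
  \end{equation*}
  where $J$ ranges over the sets of unordered pairs of hubs, and $G_s/J$
  is obtained by identifying the two hubs of each pair in $J$. The number
  of terms depends only on $m$. We claim that
  \begin{equation}
    \label{eq:split}
    P_s(q,y)=\fall qm\sum_{W\subset V(H)}P(H[W];m,y)\,P(H-W;q-m,y)\,
    f^{s|W|}g^{s(n-|W|)}.
  \end{equation}

  Both sides are polynomials, so we may assume that $q>m$ is an integer.
  By inclusion--exclusion, $P_s$ is the sum over the colourings of $G_s$
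  in which the hubs have distinct colours. There are $\fall qm$ ways to
  colour the hubs. Let $W$ be the set of vertices of $H$ that receive one
  of these $m$ colours. No edge of $H$ between $W$ and its complement is
  monochromatic. Summing over the colour of a new neighbour of $v$ gives
  $my+(q-m)+(y-1)y=f$ if $v\in W$, and $my+(q-m)+(y-1)=g$ otherwise. This
  proves~\eqref{eq:split}.

  Substitute $q=(x-1)(y-1)$ in~\eqref{eq:split} and apply $\partial$ at
  $(x_0,y_0)$. The polynomial $\fall qm$ has a simple zero at $q_0$, and
  $\partial q$ equals $y_0-1$ or $x_0-1$, neither of which vanishes.
  After dividing by a fixed non-zero constant and by $g_0^{sn}$, we
  obtain
  \begin{equation*}
    \sum_{l=0}^n\Big(\frac{f_0}{g_0}\Big)^{sl}
    \sum_{|W|=l}P(H[W];m,y_0)\,P(H-W;q_0-m,y_0).
  \end{equation*}
  The numbers $(f_0/g_0)^l$ are distinct, so the values for $s=0,\dots,n$
  determine the inner sums through a Vandermonde system. The term $l=0$
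  is $P(H;q_0-m,y_0)$. By~\eqref{eq:potts} it determines $T(H;x_1,y_0)$,
  where $(x_1-1)(y_0-1)=q_0-m$. As $q_0-m<0$, the point $(x_1,y_0)$ is
  not special, and this evaluation is $\sP$-hard by~\cite{JVW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tutte}]
  Let $t_{ij}(G)$ be the coefficient of $(x-x_0)^i(y-y_0)^j$ in
  $T(G;x,y)$. It is a fixed non-zero multiple of the derivative in
  question. Case (1) is the algorithmic part of~\cite{JVW}. In case (2),
  if $G$ is connected then $t_{i0}(G)$ counts the spanning forests with
  $i+1$ trees. For fixed $i$ this can be computed in polynomial
  time~\cite{LiuChow81,Myrvold}. The disconnected case follows because
  $T$ is multiplicative over components.

  Adding a pendant edge multiplies $T$ by $x$, and so replaces $t_{ij}$
  by $x_0t_{ij}+t_{i-1,j}$. Adding a loop multiplies $T$ by $y$, and so
  replaces $t_{ij}$ by $y_0t_{ij}+t_{i,j-1}$. Hence $t_{i'j'}$ reduces to
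  $t_{ij}$ whenever $i'\leq i$ and $j'\leq j$.

  If $(x_0,y_0)$ is not special, then $t_{00}$ is $\sP$-hard
  by~\cite{JVW}. If it is special and different from $(1,1)$, then
  $t_{10}$ and $t_{01}$ are $\sP$-hard by Proposition~\ref{prop:special}.
  At $(1,1)$ we have $t_{01}=U$ for connected graphs, which is $\sP$-hard
  by Theorem~\ref{thm:unicycles}. These three facts cover every case
  other than (1) and (2).
\end{proof}

\end{document}
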